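\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hY}{\widehat{Y}}
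\newcommand\Tr{\operatorname{Tr}}
\newcommand\Ad{\operatorname{Ad}}

\title[Flows of weights for quasi-free actions]
{Flows of weights for quasi-free actions on Cuntz-Pimsner algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L30; Secondary 46L36, 37A55}
\keywords{KMS weights, Cuntz-Pimsner algebras, product systems, flow of weights, Poisson boundary}

\begin{document}

\begin{abstract}
For every KMS state or weight of every quasi-free action on a Cuntz-Pimsner algebra, we identify the flow of weights with the Poisson boundary of an explicit Markov operator. For product systems over right LCM monoids, the flow is a relatively measure preserving extension of a Poisson boundary. We determine this extension when the monoid is commutative.
\end{abstract}

\maketitle

\section{Introduction}
A KMS state or weight of a C$^*$-dynamical system generates a von Neumann algebra $M$ whose modular automorphism group is known in advance: it is the given dynamics, up to a change of time scale. One may therefore hope to read off the modular invariants of $M$ from the data defining the system. The central one is the flow of weights of Connes and Takesaki \cite{CT}, which classifies the injective type III factors with separable predual. For Cuntz-Pimsner algebras the natural dynamics are the quasi-free ones. Their KMS states and weights were studied by Laca-Neshveyev \cite{LN} and recently by Mukohara-Suzuki \cite{MS}. KMS states for product systems are treated in \cite{ALN} and \cite{GLL}.

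The link between flows of weights and Poisson boundaries goes back to the work of Connes-Woods \cite{CW} on Araki-Woods factors; see \cite{AEG} and \cite{R} for matrix-valued random walks. Izumi \cite[Theorem 3.5]{I} established such a link for Cuntz-Pimsner algebras. For a $\beta$-KMS state of infinite type of the gauge action, with $\beta\neq0$, he proved that the flow is the suspension, with constant ceiling $|\beta|$, of the tail boundary of a Markov operator. In that setting the state is tracial on the coefficient algebra and the modular group is periodic, so type III$_1$ factors do not occur. For other actions, the results that we know of concern special classes of algebras. Thomsen determined the factor types for generalized gauge actions on simple graph algebras \cite{T1}, \cite{T2}, and finite strongly connected higher-rank graphs are treated in \cite{LLNSW}. Flows of weights of crossed products of factors by discrete groups were computed by Kawahigashi-Takesaki \cite{KT} and Sekine \cite{S}.

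In this paper we extend Izumi's theorem to all quasi-free actions and all KMS weights (Theorem \ref{main}). The action may move the coefficient algebra, and the weight need not be bounded, gauge invariant, or of infinite type. The flow of weights of $M$ is always the Poisson boundary of a Markov operator. This operator acts on the flow space of the coefficient von Neumann algebra, with a circle attached over each point at which a power of the correspondence becomes trivial on the core. For gauge invariant weights, the circles are needed whenever such points exist.

We deduce this from a theorem on product systems over arbitrary right LCM monoids (Theorem \ref{product}). There the Poisson boundary is a quotient of the flow of weights, with invariant conditional probability measures. For commutative monoids we describe the whole flow by harmonic intertwiners. If in addition $M$ is a factor, the flow is an explicit extension of the Poisson boundary by a compact abelian group. For noncommutative monoids we determine the whole flow only under an aperiodicity assumption. Example \ref{wreath} shows that in general it is then not determined by the restriction of the state to the coefficient algebra.

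The proof in \cite{I} constructs traces on a crossed product by the circle. We instead construct central elements of the core as limits of martingales. The idea of realizing harmonic elements as fixed points of a dilation comes from the theory of noncommutative Poisson boundaries \cite{I02}, \cite{I12}. The partitions that we use are standard for Nica-Toeplitz algebras (see \cite{ALN}, \cite{GLL}). The circles and the compact groups are analogous to the modular part of an action in \cite{KT}, \cite{S} and to the periodicity of higher-rank graphs in \cite{HLRS}.

\section{KMS weights for quasi-free actions}
Let $\cS$ be a right LCM monoid, that is, a left cancellative monoid with unit $e$ in which each $p\cS\cap r\cS$ is empty or of the form $c\cS$. Let $\{E_p\}_{p\in\cS}$ be a compactly aligned product system of non-degenerate C$^*$-correspondences over a C$^*$-algebra $A=E_e$, and let $\cT$ be its Nica-Toeplitz algebra (see \cite[Section 3]{GLL}). We make no separability assumption, and we need only the following facts.
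\begin{itemize}
\item $\cT$ is generated by elements $T_\xi$, $\xi\in E_p$, with $T_\xi T_\eta=T_{\xi\eta}$, and with $T_\xi^*T_\eta=T_{\langle\xi,\eta\rangle}$ for $\xi,\eta$ in the same fibre. The set $E_pE_r$ is total in $E_{pr}$.
\item Let $\cK_p$ be the closed span of $\{T_\xi T_\eta^*\}_{\xi,\eta\in E_p}$. Then $\cK_p\cK_r\subset\cK_c$ if $p\cS\cap r\cS=c\cS$, and $\cK_p\cK_r=0$ if $p\cS\cap r\cS=\emptyset$.
\end{itemize}
The main case is $\cS=\N_0=\{0,1,2,\ldots\}$ and $E_n=E^{\otimes n}$ for a single correspondence $E$. Then $\cT$ is the Cuntz-Toeplitz algebra $\cT_E$.

\begin{definition}
A continuous $\R$-action $\gamma$ on $\cT$ is \emph{quasi-free} if it leaves $\{T_\xi\}_{\xi\in E_p}$ globally invariant for every $p\in\cS$.
\end{definition}

We fix a quasi-free action $\gamma$, a number $\beta\in\R$, and a non-zero densely defined lower semicontinuous $\beta$-KMS weight $\omega$ for $\gamma$. As usual, $\gamma$-invariance is part of the KMS condition. Let $\pi$ be the GNS representation, $M=\pi(\cT)''$, and $S_\xi=\pi(T_\xi)$. Then $\omega$ extends to a faithful normal semifinite weight $\varphi$ on $M$ with $\sigma^\varphi_t\circ\pi=\pi\circ\gamma_{-\beta t}$ (see \cite{KV}, \cite[Section 2]{T2}). A KMS weight on an equivariant quotient of $\cT$, such as a Cuntz-Pimsner algebra, pulls back to $\cT$ without changing $M$. All such quotients are therefore covered.

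Let $N=M\rtimes_{\sigma^\varphi}\R$ be the core of $M$, with implementing unitaries $\lambda(t)=e^{itL}$ and dual action $\theta_t(L)=L-t$. It has a faithful normal semifinite trace with $\Tr\circ\theta_t=e^{-t}\Tr$ and
\begin{equation}\label{trace}
\Tr(k(L)^*xk(L))=\varphi(x)\int_\R|k(u)|^2e^{-u}du,\quad x\in M_+,\ k\in C_c(\R).
\end{equation}
We write $\fZ(\cdot)$ for the center. The flow of weights of $M$ is $(\fZ(N),\theta)$, and $\fZ(N)^\theta=\fZ(M)$ (see \cite[Chapters X and XII]{Ta}).

We write $[\,\cdot\,]$ for the $\sigma$-weakly closed linear span. Let $q_p\in M$ be the supremum of the range projections of the $S_\xi$, $\xi\in E_p$, and set
$$B=(\pi(A)\cup\{q_p\}_{p\in\cS})'',\quad D=(B\cup\lambda(\R))'',\quad Y_p=[S_\xi D;\ \xi\in E_p].$$
A state is of infinite type in the sense of \cite{I} exactly when all the $q_p$ equal $1$, and then $B=\pi(A)''$.

\begin{lemma}\label{system} The following hold.
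\begin{itemize}
\item[(1)] $Y_e=D$, $[Y_pY_r]=Y_{pr}$, $Y_p^*Y_p\subset D$, $\theta_t(Y_p)=Y_p$, and the $Y_p$ generate $N$.
\item[(2)] The range projection $q_p$ of $Y_p$ lies in $\fZ(D)$, and $q_{pr}\xi=\xi q_r$ for $\xi\in Y_p$. We have $q_pq_r=q_c$ if $p\cS\cap r\cS=c\cS$, and $q_pq_r=0$ if $p\cS\cap r\cS=\emptyset$.
\item[(3)] The restriction of $\Tr$ to $D$ is semifinite.
\end{itemize}
\end{lemma}

\begin{proof}
The image of an approximate unit of $\cK_p$ converges strongly to $q_p$. This and $q_{pa}\leq q_p$ give the formula for $q_pq_r$. For $\xi\in E_p$, the operator $S_\xi$ maps the range of $q_r$ into that of $q_{pr}$, and $S_\xi^*$ maps the latter into the former. Hence $q_{pr}S_\xi=S_\xi q_r$. In particular $q_r$ commutes with $\pi(A)$. It is also fixed by $\sigma^\varphi$, which proves (2).

For $\xi\in E_p$, the element $q_rS_\xi=q_rq_pS_\xi$ is $0$ or of the form $S_\xi q_a$. We also have $\lambda(t)S_\xi=\sigma_t^\varphi(S_\xi)\lambda(t)$ and $\pi(A)S_\xi\subset Y_p$. Thus $DY_p\subset Y_p$, and (1) follows.

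For (3), let $y=\pi(a)k(L)$ with $a\in A$ and $k\in C_c(\R)$, and let $f\in D$ be the spectral projection of $|y|$ for $(2\delta,\infty)$, where $\delta>0$. Since $\omega$ is densely defined, (\ref{trace}) provides $y'=\pi(x)k(L)$ with $\|y-y'\|\leq\delta$ and $\Tr(y'^*y')<\infty$. Then $fy'^*y'f\geq\delta^2f$, so $\Tr(f)<\infty$. These projections $f$ have supremum $1$, because $\pi(A)$ acts non-degenerately.
\end{proof}

\begin{remark}
If $\cS=\N_0$ and $\omega$ is a state, the left action may be degenerate, as in \cite{I}. We then put $q_0=1$ and $Y_0=D$. The proof of (1) and (2) is unchanged, and (3) follows from (\ref{trace}) with $x=1$.
\end{remark}

Let $\E:N\to D$ be the trace preserving conditional expectation. It commutes with $\theta$, and by (\ref{trace}) it restricts to a $\varphi$-preserving expectation from $M$ onto $B$. So $D$ is the core of $B$, and $(\fZ(D),\theta)$ is the flow of weights of $B$.

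A \emph{basis} of $Y_p$ is a family $\{v_i\}\subset Y_p$ with $\sum_iv_iv_i^*=q_p$ strongly. Since $Y_p$ contains the polar parts of its elements, any maximal family of partial isometries in $Y_p$ with orthogonal ranges is a basis. Put $N_{p,r}=[Y_pY_r^*]$, so that $q_p\in N_{p,p}$. If $p\cS\cap r\cS=c\cS$ and $c=pa=rb$, then $Y_p^*Y_r=Y_p^*q_cY_r\subset N_{a,b}$. If the intersection is empty, then $Y_p^*Y_r=0$. Hence the $N_{p,r}$ span a dense subspace of $N$, and
$$N^{(e)}=[N_{s,s};\ s\in\cS]$$
is a von Neumann subalgebra.

Let $\{v_i\}$ and $\{v'_j\}$ be bases of $Y_p$ and $Y_r$. For $x\in D'\cap N$, set $\Gamma_p(x)=\sum_iv_ixv_i^*$. This is the unique element of $Nq_p$ with
$$\Gamma_p(x)\xi=\xi x,\quad \xi\in Y_p.$$
Consequently $\Gamma_p$ is a normal $*$-endomorphism of $D'\cap N$ commuting with $\theta$, and we have $\Gamma_p\Gamma_r=\Gamma_{pr}$ and $\Gamma_p(q_r)=q_{pr}$. Moreover,
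\begin{equation}\label{center}
\fZ(N)=\{z\in D'\cap N;\ \Gamma_s(z)=q_sz\text{ for all }s\in\cS\}.
\end{equation}
For $x\in N$, set $\E_{p,r}(x)=\sum_{i,j}v_i\E(v_i^*xv'_j)v_j'^*$. This map is a compression of an amplification of $\E$, so it is a normal contraction from $N$ into $N_{p,r}$. The element $\E_{p,r}(x)$ is the unique element of $q_pNq_r$ with
\begin{equation}\label{char}
\xi^*\E_{p,r}(x)\eta=\E(\xi^*x\eta),\quad\xi\in Y_p,\ \eta\in Y_r.
\end{equation}
Thus $\E_{p,r}$ is a $D$-bimodule projection onto $N_{p,r}$ commuting with $\theta$, and $\E_{e,e}=\E$. The next lemma is a Markov property. Note that it does not require the spaces $N_{p,r}$ to be orthogonal in any sense.

\begin{lemma}\label{Markov} For $p,r,s\in\cS$ we have
\begin{itemize}
\item[(1)] $\E_{p,r}\E_{ps,rs}(x)=q_{ps}\E_{p,r}(x)$ for $x\in N$;
\item[(2)] $\E_{sp,sr}\Gamma_s(x)=\Gamma_s\E_{p,r}(x)$ for $x\in D'\cap N$;
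\item[(3)] $\E(y^*x)=\E(y^*\E_{p,r}(x))$ for $x\in N$ and $y\in N_{p,r}$.
\end{itemize}
In particular, an element of the closed span of a family of spaces $N_{p,r}$ is zero if it is annihilated by the corresponding maps $\E_{p,r}$.
\end{lemma}

\begin{proof}
(1) Let $\{v_i\}$ be a basis of $Y_s$. For $x\geq0$ we have $\Tr(q_sxq_s)=\sum_i\Tr(v_i^*xv_i)$. Applying this also to $\E_{s,s}(x)$ and using (\ref{char}), we obtain $\Tr(\E_{s,s}(x))=\Tr(q_sxq_s)$. Replacing $x$ by $d^*xd$ with $d\in D$ gives $\E\E_{s,s}(x)=q_s\E(x)$. Now let $\xi\in Y_p$ and $\eta\in Y_r$. By (\ref{char}), $\xi^*\E_{ps,rs}(x)\eta=\E_{s,s}(\xi^*x\eta)$. The image of this element under $\E$ is $q_s\E(\xi^*x\eta)=\xi^*q_{ps}\E_{p,r}(x)\eta$, as required.

(2) Both sides lie in $q_{sp}Nq_{sr}$. Multiply them by $(\xi\eta)^*$ on the left and by $\xi'\eta'$ on the right, where $\xi,\xi'\in Y_s$, $\eta\in Y_p$, and $\eta'\in Y_r$. In both cases the result is $\E(\eta^*\xi^*\xi'x\eta')$.

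(3) For $y=\xi\eta^*$ with $\xi\in Y_p$ and $\eta\in Y_r$, equation (\ref{char}) gives $\E_{r,r}(y^*x)=y^*\E_{p,r}(x)$. Apply $\E$, and use $\E\E_{r,r}=q_r\E$ and $q_ry^*=y^*$. The general case follows by normality.

For an element $x$ as in the last assertion, (3) gives $\E(x^*x)=0$.
\end{proof}

\section{The flow of weights}
The maps $P_s=\E\circ\Gamma_s$ act on $\fZ(D)$. They are normal and positive, they commute with $\theta$, and $P_s(1)=q_s$. They are computed from the inner product of $Y_s$ by
$$\Tr(dP_s(f))=\sum_i\Tr(fv_i^*dv_i),\quad d\in D_+,\ f\in\fZ(D)_+,$$
where $\{v_i\}$ is a basis of $Y_s$. Lemma \ref{Markov} gives $\E\Gamma_s=\E\E_{s,s}\Gamma_s=\E\Gamma_s\E$ on $D'\cap N$, and hence $P_pP_r=P_{pr}$.

\begin{definition}
A function $f\in\fZ(D)$ is \emph{harmonic} if $P_s(f)=q_sf$ for all $s\in\cS$. Let $H^\infty$ be the space of harmonic functions. The \emph{Poisson boundary} is the abelian von Neumann algebra that is unitally order isomorphic to $H^\infty$, equipped with the flow induced by $\theta$.
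\end{definition}

Such an algebra is unique, since unital order isomorphisms of abelian C$^*$-algebras are $*$-isomorphisms. Its existence is part of Theorem \ref{product}.

Suppose first that $\cS=\N_0$. Since $P_1(q_nf)=q_{n+1}P_1(f)$, the harmonic functions are the fixed points of the Markov operator
$$P(f)=P_1(f)+(1-q_1)f.$$
So we recover the usual Poisson boundary of $P$. The second term means that the chain stops on $1-q_1$, and it is absent for weights of infinite type.

\begin{definition}
Let $\cS=\N_0$. A \emph{loop} is a non-zero element of $V_n=D'\cap Y_n$ for some $n\geq1$. Let $C$ be the von Neumann algebra generated by $\fZ(D)$ and all loops, and let $\hE$ be the trace preserving expectation from $N$ onto $\hD=(D\cup C)''$. We set
$$\hP(f)=\hE(\Gamma_1(f))+(1-q_1)f,\quad f\in C.$$
\end{definition}

\begin{theorem}\label{main}
Let $\omega$ be any KMS weight of any quasi-free action on $\cT_E$.
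\begin{itemize}
\item[(1)] $C$ is abelian, and $\hP$ is a Markov operator on $C$ commuting with $\theta$. There are orthogonal projections $m_1,m_2,\ldots\in\fZ(B)$ such that each $Cm_n$ is generated by $\fZ(D)m_n$ and one unitary, and $C$ coincides with $\fZ(D)$ on $1-\sum_nm_n$.
\item[(2)] The map $\hE$ identifies the flow of weights of $M$ with the Poisson boundary of $\hP$. It identifies $\fZ(M)$ with the Poisson boundary of the restriction of $\hP$ to $C^\theta$.
\item[(3)] If there is no loop, then $\E$ identifies the flow of weights of $M$ with the Poisson boundary of $P$. If there is a loop and $\omega$ is gauge invariant, then $\E$ is not injective on $\fZ(N)$.
\end{itemize}
\end{theorem}

Next suppose that $\cS$ is commutative, with group of fractions $G$. For $g=ab^{-1}\in G$, write $a\cS\cap b\cS=c\cS$, and put $p=cb^{-1}$ and $r=ca^{-1}$. Then $g=pr^{-1}$ and $\cS\cap g\cS=p\cS$. Hence every pair representing $g$ has the form $(sp,sr)$, and $p\cS\cap r\cS=pr\cS$. We fix such a \emph{reduced pair} $(p,r)$ for each $g$, taking $(e,e)$ for $g=e$. The spaces $N^{(g)}=[N_{sp,sr};\ s\in\cS]$ satisfy $N^{(g)}N^{(g')}\subset N^{(gg')}$ and $N^{(g)*}=N^{(g^{-1})}$.

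\begin{definition}
The space of \emph{harmonic intertwiners} of degree $g$ is
$$H_g^\infty=\{h\in D'\cap N_{p,r};\ \E_{p,r}\Gamma_s(h)=q_sh\text{ for all }s\in\cS\}.$$
We put $Z^{(g)}=\fZ(N)\cap N^{(g)}$. For $g=e$ these definitions make sense for every $\cS$, and $H_e^\infty=H^\infty$.
\end{definition}

\begin{theorem}\label{product}
Let $\cS$ be any right LCM monoid, and let $\omega$ be any KMS weight of any quasi-free action on $\cT$.
\begin{itemize}
\item[(1)] The map $\E$ identifies $(Z^{(e)},\theta)$ with the Poisson boundary. There is a faithful normal conditional expectation $\ve:\fZ(N)\to Z^{(e)}$ commuting with $\theta$, with $\E\circ\ve=\E$. If $D'\cap N_{p,r}\subset N^{(e)}$ for all $p,r$, then $\fZ(N)=Z^{(e)}$.
\item[(2)] If $\cS$ is commutative, then $\fZ(N)=[Z^{(g)};\ g\in G]$. For the reduced pair $(p,r)$ of $g$, the map $\E_{p,r}$ is a $\theta$-equivariant isometry from $Z^{(g)}$ onto $H_g^\infty$.
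\item[(3)] If $\cS$ is commutative and $M$ is a factor, then each non-zero $Z^{(g)}$ equals $uZ^{(e)}$ for a unitary $u$. The classes of the cocycles $t\mapsto u^*\theta_t(u)$ form a subgroup $\Lambda$ of $H^1_\theta(\R,U(Z^{(e)}))$. Let $K$ be the dual of the discrete group $\Lambda$. Then the flow of weights of $M$ is the skew product on $Z^{(e)}\mathbin{\bar\otimes}L^\infty(K)$ given by
$$f\otimes\chi\mapsto\theta_t(f)c_\chi(t)\otimes\chi,\quad\chi\in\Lambda,$$
where $\chi\mapsto c_\chi$ is any homomorphic choice of representing cocycles.
\end{itemize}
\end{theorem}

We begin with Theorem \ref{product}. In the next two lemmas, either $\cS$ is arbitrary and $g=p=r=e$, or $\cS$ is commutative and $(p,r)$ is the reduced pair of $g$.

\begin{lemma}\label{down}
If $z\in\fZ(N)$, then $h=\E_{p,r}(z)$ lies in $H^\infty_g$, and $\E_{sp,sr}(z)=\Gamma_s(h)$ for all $s\in\cS$.
\end{lemma}

\begin{proof}
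Clearly $h\in D'\cap N_{p,r}$. By (\ref{center}) and Lemma \ref{Markov}(2), we have $\Gamma_s(h)=\E_{sp,sr}(q_sz)=\E_{sp,sr}(z)$. Lemma \ref{Markov}(1) then gives $\E_{p,r}\Gamma_s(h)=q_{ps}h$.

It remains to check that $q_{ps}h=q_sh$ when $\cS$ is commutative. For $a\in\cS$, Lemma \ref{system}(2) gives $q_{pa}h=hq_{ra}=q_{ra}h$. Using this for $a$ and for $pa$, we get
$$q_{pa}h=q_{pa}q_{ra}h=q_{rpa}h=q_{ppa}h.$$
Choose $a$ with $s\cS\cap p\cS=pa\cS$. Then $q_sh=q_sq_ph=q_{ppa}h$. Since $q_{ppa}\leq q_{ps}\leq q_s$, the claim follows.
\end{proof}

Let $\cF$ be the directed set of finite families of principal right ideals that have $\cS$ as a member and are closed under non-empty intersections. Note that $q_s$ depends only on $s\cS$. For $s\cS\in F\in\cF$, put
$$q_{s,F}=q_s\prod_{b\cS\in F,\ b\cS\subsetneq s\cS}(1-q_b).$$
By Lemma \ref{system}(2), these projections form a partition of unity in $\fZ(D)$. For $a\cS\in F$, those with $s\cS\subset a\cS$ add up to $q_a$.

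\begin{lemma}\label{up}
For $h\in H_g^\infty$, the net
$$h_F=\sum_{s\cS\in F}q_{s,F}\Gamma_s(h),\quad F\in\cF,$$
converges strongly. Its limit $z_h$ is the unique element of $Z^{(g)}$ with $\E_{p,r}(z_h)=h$, and $\|z_h\|=\|h\|$.
\end{lemma}

\begin{proof}
If $a\in\cS$ is invertible, then $q_a=1$ and $Y_a^*\subset[Y_a^*Y_aY_{a^{-1}}]\subset Y_{a^{-1}}$. So $\Gamma_a(h)\in N_{pa,ra}\subset N_{p,r}$, and harmonicity gives $\Gamma_a(h)=h$. Thus $\Gamma_s(h)$ depends only on $s\cS$, and $h_F$ is well defined. It lies in $D'\cap N^{(g)}$, and $\|h_F\|\leq\|h\|$.

Let $a\cS\in F$. For $s=ab$, Lemma \ref{Markov}(2) gives
$$\E_{ap,ar}\Gamma_s(h)=\Gamma_a\E_{p,r}\Gamma_b(h)=\Gamma_a(q_bh)=q_s\Gamma_a(h).$$
The terms of $h_F$ with $s\cS\not\subset a\cS$ are annihilated by $q_a$. Therefore $\E_{ap,ar}(h_F)=\Gamma_a(h)$. Every $\sigma$-weak cluster point $z$ of the net thus satisfies
\begin{equation}\label{mart}
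\E_{ap,ar}(z)=\Gamma_a(h),\quad a\in\cS.
\end{equation}
By the last assertion of Lemma \ref{Markov}, only one element of $N^{(g)}$ can satisfy (\ref{mart}). So $h_F\to z$ $\sigma$-weakly. Lemma \ref{Markov}(3) and (\ref{mart}), applied to each term of $h_F$, give $\E(h_F^*z)=\E(h_F^*h_F)$. Hence
$$\E((z-h_F)^*(z-h_F))=\E(z^*(z-h_F))\to0.$$
As the net is bounded and $\E$ is faithful and normal, the convergence is strong.

For $a\cS\in F$, let $F_a=\{b\cS;\ ab\cS\in F\}\in\cF$. Then $\Gamma_a(q_{b,F_a})=q_{ab,F}$, and so $q_ah_F=\Gamma_a(h_{F_a})$. The map $F\mapsto F_a$ is increasing and cofinal, so $q_az=\Gamma_a(z)$. By (\ref{center}), $z$ is central. We have $\|h\|=\|\E_{p,r}(z)\|\leq\|z\|\leq\|h\|$. Finally, by Lemma \ref{down}, any element of $Z^{(g)}$ with image $h$ satisfies (\ref{mart}), and so it equals $z$.
\end{proof}

We shall use the following elementary fact twice. Let $Z_0\subset Z_1\subset Z_2$ be abelian von Neumann algebras. Then any faithful normal expectation $\ve:Z_2\to Z_0$ satisfies $\ve=\ve\circ\ve_1$ for some normal expectation $\ve_1:Z_2\to Z_1$. Indeed, one can take the expectation preserving $\rho\circ\ve$, where $\rho$ is a faithful normal semifinite trace on $Z_0$.

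\begin{proof}[Proof of Theorem \ref{product}]
(1) By Lemmas \ref{down} and \ref{up}, $\E:Z^{(e)}\to H^\infty$ is a unital equivariant bijection. It is positive, and so is its inverse, because $h\geq0$ implies $h_F\geq0$. The map $\ve(z)=z_{\E(z)}$ is a unital positive equivariant projection onto $Z^{(e)}$, hence a conditional expectation. It is faithful and normal because $\E\circ\ve=\E$.

Assume that $D'\cap N_{p,r}\subset N^{(e)}$ for all $p,r$, and let $z\in\ker\ve$. Lemma \ref{down} gives $\E_{s,s}(z)=0$ for all $s$, so $\E(y^*z)=0$ for all $y\in N^{(e)}$. Taking $y=\E_{p,r}(z)$ and using Lemma \ref{Markov}(3), we get $\E(y^*y)=0$. So every $\E_{p,r}(z)$ vanishes, and $z=0$.

(2) The second assertion is contained in Lemmas \ref{down} and \ref{up}. The space $Z_1=[Z^{(g)};\ g\in G]$ is a von Neumann subalgebra of $\fZ(N)$. Choose an expectation $\ve_1$ onto it with $\ve\circ\ve_1=\ve$, and let $z\in\ker\ve_1$. Fix $g$ with reduced pair $(p,r)$, and put $h=\E_{p,r}(z)$. By Lemma \ref{down}, $z$ and $z_h$ have the same image under every $\E_{sp,sr}$. Hence $\E(y^*z)=\E(y^*z_h)$ for $y\in N^{(g)}$. In particular,
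$$\E(z_h^*z_h)=\E(z_h^*z)=\E\circ\ve(z_h^*\ve_1(z))=0.$$
Thus $\E_{sp,sr}(z)=0$ for all $s$ and $g$. It follows that $z=0$, and so $Z_1=\fZ(N)$.

(3) The $Z^{(e)}$-module $Z^{(g)}$ contains the polar parts of its elements. The sum of a maximal family of partial isometries in it with orthogonal supports is a generator $u$. The support of $u$ is the support of $Z^{(g)}$, so it is $\theta$-invariant and equals $0$ or $1$.

The unitaries in $\bigcup_gZ^{(g)}$ form an abelian group, and taking the class of $u^*\theta_t(u)$ is a homomorphism from this group onto $\Lambda$. Since $\fZ(N)^\theta=\C$, its kernel is $U(Z^{(e)})$. The kernel is divisible, so there is a homomorphic section $\chi\mapsto u_\chi$. The element $u_\chi^*\ve(u_\chi)$ is $\theta$-invariant, hence a scalar. If it is non-zero, then $u_\chi\in Z^{(e)}$ and $\chi=1$. So $\fZ(N)$ is generated by $Z^{(e)}$ and the $u_\chi$, and the faithful normal expectation $\ve$ annihilates $u_\chi$ for $\chi\neq1$. This identifies $\fZ(N)$ with $Z^{(e)}\mathbin{\bar\otimes}L^\infty(K)$, and gives the formula with $c_\chi(t)=u_\chi^*\theta_t(u_\chi)$.

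Any other homomorphic choice of cocycles differs from this one by a homomorphism into the group of coboundaries $U(Z^{(e)})/\T$. As $\T$ is divisible, that homomorphism lifts to $U(Z^{(e)})$. So the other choice also comes from a section.
\end{proof}

\begin{remark}\label{data}
The spaces $H^\infty_g$ and the cocycles are built from the product system, $\gamma$, and the restriction of $\varphi$ to $\pi(A)''$. Indeed, a basis of $Y_p$ can be chosen in $[S_\xi;\ \xi\in E_p]$. The formula $\Tr(dq_p)=\sum_i\Tr(v_i^*dv_i)$, for positive $d$ in the core of $\pi(A)''$, then determines $(D,\Tr,\theta)$. The module $Y_p$ is the self-dual completion of $E_p\otimes_AD$, and $D'\cap N_{p,r}$ is the space of bounded bimodule maps $Y_r\to Y_p$. We have $\Gamma_s(h)=1_{Y_s}\otimes h$, and $\E_{p,r}$ acts on $N_{ps,rs}$ as the partial trace over $Y_s$. By Lemma \ref{up}, the action of $H^\infty$ on $H_g^\infty$ is
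$$f\cdot h=\lim_F\sum_{s\cS\in F}q_{s,F}\E_{p,r}\Gamma_s(fh).$$
Thus, for commutative $\cS$, the flow of weights of a factorial KMS state depends only on its restriction to $A$.
\end{remark}

For Theorem \ref{main} we need the structure of loops. The point is that the trace prevents the chain from leaving a loop.

\begin{lemma}\label{loops} Let $\cS=\N_0$ and $n\geq1$.
\begin{itemize}
\item[(1)] $V_n=w_n\fZ(D)$ for a partial isometry $w_n$ with $w_n^*w_n=w_nw_n^*=\ell_n\in\fZ(B)$. Moreover, $\ell_nY_1Y_1^*\ell_n\subset D$.
\item[(2)] For $y\in V_n$ there is $y'\in V_n$ with $y\xi=\ell_n\xi y'$ and $y^*\xi=\ell_n\xi y'^*$ for all $\xi\in Y_1$. Moreover, $\ell_nY_1=\ell_nY_1\ell_n$.
\item[(3)] $C$ is the center of $\hD$, and it has the form stated in Theorem \ref{main}(1).
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $V_n^*V_n\subset\fZ(D)$, and $V_n$ contains the polar parts of its elements. Let $w\in V_n$ be a partial isometry and $\ell=w^*w$. Since $w$ commutes with $\ell$, we have $ww^*\leq\ell$. For $d\in D$ with $\Tr(d^*d)<\infty$,
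$$\Tr(d^*ww^*d)=\Tr(w^*dd^*w)=\Tr(d^*\ell d).$$
Hence $ww^*=\ell$. Let $w_n$ be the sum of a maximal family of partial isometries in $V_n$ with orthogonal supports, and let $\ell_n$ be its support. Every $y\in V_n$ satisfies $y=\ell_ny=w_n(w_n^*y)$. As $V_n$ is $\theta$-invariant, $\ell_n\in\fZ(B)$. Finally, $\ell_n\leq q_n$ and $\ell_nY_n=w_nD$, so
$$\ell_nN_{1,1}\ell_n=\ell_nN_{1,1}q_n\ell_n\subset\ell_nN_{n,n}\ell_n=w_nDw_n^*\subset D.$$

(2) By (1), the $D$-bimodule $X=Y_1^*\ell_n$ satisfies $X^*X\subset D$. We can therefore repeat the construction of $\Gamma_p$ with a basis $\{a_i\}$ of $X$. It yields $y'=\sum_ia_iya_i^*\in D'\cap N$ with $y'x=xy$ and $y'^*x=xy^*$ for $x\in X$. The adjoints of these relations are the required ones. We have $y'\in[Y_1^*Y_nY_1]\subset Y_n$, so $y'\in V_n$. Taking $y=w_n$, we obtain $\ell_n\xi=y^*y\xi=\ell_n\xi y'^*y'\in\ell_nY_1\ell_n$.

(3) For $n>m$, the element $w_m^*w_n\in V_{n-m}$ has support $\ell_m\ell_n$. By the Euclidean algorithm, $\ell_m\ell_n\leq\ell_k$ for $k=\gcd(m,n)$. Also $w_n\ell_k\in w_k^{n/k}\fZ(D)$, and likewise for $m$. So the normal operators $w_m$ and $w_n$ commute, and $C$ is abelian. Put $m_n=\ell_n\prod_{1\leq k<n}(1-\ell_k)$. The same relations show that $w_jm_n$ vanishes unless $n$ divides $j$, in which case it lies in $w_n^{j/n}\fZ(D)$. So $Cm_n$ is generated by $\fZ(D)m_n$ and $w_nm_n$, while all loops vanish on $1-\sum_nm_n$.

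Clearly $C\subset\fZ(\hD)$. Choose an expectation $\ve_1:\fZ(\hD)\to C$ with $\E\circ\ve_1=\E$ on $\fZ(\hD)$. If $\ve_1(x)=0$, then $\E(dcx)=d\,\E(c\,\ve_1(x))=0$ for all $d\in D$ and $c\in C$. Hence $\E(x^*x)=0$ and $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\hY_n=[Y_n\hD]$. Lemma \ref{loops}(2) gives $\hD\hY_1\subset\hY_1$, and then $\hD\hY_n\subset\hY_n$ for all $n$. So $\hD$ and the $\hY_n$ have all the properties in Lemma \ref{system}, with the same projections $q_n$ and the same bases. Since $\fZ(\hD)=C$, the Markov operator of this enlarged system is $\hP$. Together with Lemma \ref{loops}(3), this proves (1).

The proof of Theorem \ref{product}(1) used only the properties in Lemma \ref{system}. It therefore shows that $\hE$ identifies $\fZ(N)\cap\widehat N$ with the Poisson boundary of $\hP$, where $\widehat N=[\hY_s\hY_s^*;\ s\geq0]$. For $n\geq0$ the reduced pair is $(n,0)$, so $H_n^\infty\subset D'\cap Y_n\subset C$. For $h\in H_n^\infty$, all the $h_F$ lie in $\widehat N$, and hence so does $z_h$. Thus $\widehat N$ contains $Z^{(n)}$ and $Z^{(-n)}=Z^{(n)*}$. By Theorem \ref{product}(2) for the original system, $\fZ(N)\subset\widehat N$. This proves the first assertion of (2). The second follows by taking fixed points of $\theta$.

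If there is no loop, then $\hD=D$ and $\hP=P$. Suppose now that $\ell=\ell_n\neq0$. By Lemma \ref{loops}(2), $\ell Y_k=[(\ell Y_1)^k]$ for $k\geq1$, so $\ell N\ell$ is generated by $\ell D$ and $\ell Y_1$. Define $y_0=w_n$ and $y_{j+1}=y_j'$. Then $w_n\eta=\eta y_n$ for $\eta\in\ell Y_n$, and the choice $\eta=w_n$ gives $y_n=y_0$. Consequently the elements
$$x_k=\sum_{j=0}^{n-1}y_j^k\in Y_{nk},\quad 1\leq k\leq n,$$
and their adjoints commute with $\ell Y_1$ and $D$. They therefore belong to $\fZ(\ell N\ell)=\fZ(N)\ell$. As $C$ is abelian and $y_0\neq0$, Newton's identities show that some $x_k$ is non-zero.

If $\omega$ is gauge invariant, the gauge action extends to $M$ and commutes with $\sigma^\varphi$. It then extends to $N$, where $\zeta\in\T$ acts on $Y_j$ as multiplication by $\zeta^j$. This action fixes $Z^{(0)}\ell$ pointwise but does not fix $x_k$. So $\fZ(N)\neq Z^{(0)}$, and $\E$ annihilates the non-zero space $\ker\ve$.
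\end{proof}

If $\gamma$ fixes $A$ pointwise, then $D=B\mathbin{\bar\otimes}L^\infty(\R)$ and $\theta$ acts by translation. Following \cite{LN}, we say that such an action on $\cT_E$ has \emph{positive energy} if the vectors of $E$ with Arveson spectrum in $(0,\infty)$ are dense.

\begin{cor}\label{positive}
Suppose that $\gamma$ has positive energy and $\beta\neq0$. Then the flow of weights of $M$ is the Poisson boundary of the translation invariant Markov operator $P$ on $\fZ(B)\mathbin{\bar\otimes}L^\infty(\R)$.
\end{cor}

\begin{proof}
The algebra $\lambda(\R)'\cap N$ contains $D$, so there is a normal trace preserving expectation onto it. This expectation is invariant under $\Ad\lambda(t)$. For $\xi\in E_n$ with $n\geq1$, the ergodic averages of $\gamma_t(T_\xi)$ tend to $0$ in norm. Hence the expectation annihilates $Y_n$. Since it fixes $V_n$, there is no loop.
\end{proof}

\begin{cor}
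Let $\cS$ be any right LCM monoid, and assume that $M$ is a factor.
\begin{itemize}
\item[(1)] The flow of weights has an invariant normal state if and only if the Poisson boundary has one.
\item[(2)] $M$ is semifinite if and only if the Poisson boundary is the translation flow on $\R$.
\item[(3)] $M$ is finite if and only if there is a harmonic function $f\geq0$ with $0<\Tr(f)<\infty$.
\end{itemize}
\end{cor}

\begin{proof}
For (1), restrict an invariant state to $Z^{(e)}$, or compose one with $\ve$.

For (2), recall that $M$ is semifinite exactly when its flow is the translation flow on $\R$. An ergodic flow with this quotient is itself the translation flow. Conversely, if $\fZ(N)=L^\infty(\R)$, then $Z^{(e)}=L^\infty(\R/H)$ for a closed subgroup $H$, and $\ve\circ\theta_t=\ve$ for $t\in H$. No normal state of $L^\infty(\R)$ is invariant under a non-trivial translation, so $H=\{0\}$.

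If $f$ is as in (3), then $x\mapsto\Tr(z_fx)$ is a non-zero finite normal trace on $M$. Conversely, if $M$ is finite, then so is $N$. There is then a central projection $z\neq0$ of finite trace, and we take $f=\E(z)$.
\end{proof}

\section{Examples}
We first explain how Izumi's theorem is recovered.

\begin{example}
Let $\cS=\N_0$ and $q_1=1$, and let $\gamma$ fix $A$ pointwise. Suppose that $Y_1$ has a basis $\{S_{\xi_j}\}$ with $\gamma_t(T_{\xi_j})=e^{i\kappa_jt}T_{\xi_j}$. Then $S_{\xi_j}k(L)=k(L+\beta\kappa_j)S_{\xi_j}$, and so
$$P(f\otimes k)=\sum_j\E(S_{\xi_j}fS_{\xi_j}^*)\otimes k(\,\cdot+\beta\kappa_j).$$

For the gauge action with $\beta\neq0$, Corollary \ref{positive} applies. The formula becomes $(P\Phi)(u)=Q(\Phi(u+\beta))$, where $Q$ is the Markov operator on $\fZ(B)$ introduced in \cite{I}. A harmonic function $\Phi$ amounts to a family of sequences $f_n=\Phi(u+n\beta)$ with $Q(f_n)=f_{n-1}$, indexed by $u\in[0,|\beta|)$. The automorphism $\theta_\beta$ replaces $(f_n)$ by $(f_{n-1})$. This is the suspension of the tail boundary obtained in \cite[Theorem 3.5]{I}.

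For a generalized gauge action on a graph algebra, let $\kappa(a)$ be the energy of an edge $a$, and let $m(x)$ be the weight of the projection of a vertex $x$. Then $P$ is the chain that moves from $(x,u)$ to $(y,u+\beta\kappa(a))$, along an edge $a$ from $x$ to $y$, with probability $e^{-\beta\kappa(a)}m(y)/m(x)$. In the absence of loops, its Poisson boundary is the full flow of weights of the algebras whose types were found in \cite{T1} and \cite{T2}.
\end{example}

The next result allows coefficient algebras of type III and actions with continuous spectrum. By Lemma \ref{loops}(1), its assumption on loops is automatic unless $Y_1$ is an invertible bimodule.

\begin{proposition}
Let $\cS=\N_0$ and $q_1=1$. Assume that $B$ is a factor and that there is no loop. Then $M$ is a factor.
\begin{itemize}
\item[(1)] If $B$ is semifinite, then $P$ is convolution with a probability measure on $\R$. The flow of weights of $M$ is the translation on $\R/H$, where $H$ is the closed subgroup generated by the support of this measure.
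\item[(2)] If the flow of weights of $B$ has an invariant normal state, then the flow of weights of $M$ is a quotient of that of $B$.
\end{itemize}
In particular, $M$ is of type III$_1$ if $B$ is, and $M$ can be of type III$_0$ only if $B$ is.
\end{proposition}

\begin{proof}
Since $C^\theta=\fZ(B)=\C$, Theorem \ref{main} shows that $M$ is a factor. In case (1), $P$ is a normal Markov operator on $L^\infty(\R)$ commuting with translations, and hence a convolution. By the Choquet-Deny theorem \cite{CD}, its bounded harmonic functions are exactly the $H$-periodic ones.

In case (2), the invariant normal state $\mu$ is unique by ergodicity, so $\mu\circ P=\mu$. For a real harmonic function $f$ we have $P(f^2)\geq f^2$, and applying $\mu$ gives equality. Thus $H^\infty$ is a $\theta$-invariant von Neumann subalgebra of $\fZ(D)$.
\end{proof}

Loops can change the type, even when $M$ is a factor. The basic instance is the classical crossed product by a modular automorphism.

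\begin{example}
Let $\psi$ be a $(-1)$-KMS state of an action $\sigma$ on a unital C$^*$-algebra $A$, generating a type III$_1$ factor $B$, and let $t_0>0$. The crossed product $A\rtimes_{\sigma_{t_0}}\Z$ is the Cuntz-Pimsner algebra of $E=uA$, where $u$ is the implementing unitary. Let $\gamma$ extend $\sigma$ and fix $u$, and let $\omega$ be the gauge invariant extension of $\psi$.

Here $\fZ(D)=\C$, so the Poisson boundary of $P$ is a point. However, $w=u\lambda(-t_0)$ is a loop. It generates $C\cong L^\infty(\T)$, the operator $\hP$ is the identity, and $\theta_t(w)=e^{it_0t}w$. So $M$ is a factor of type III$_{\exp(-2\pi/t_0)}$.
\end{example}

Our last example shows that commutativity cannot be removed from Theorem \ref{product}(3) or from Remark \ref{data}.

\begin{example}\label{wreath}
Let $H=\bigoplus_\Z\Z$ with the shift $\alpha$, and let $\cS=H\rtimes_\alpha\N_0$. Its principal right ideals are the sets $H\times\{n,n+1,\ldots\}$, so it is a right LCM monoid. Let $A=\C$ and $E_{(a,n)}=(\C^d)^{\otimes n}$ with $d\geq2$. Let $\gamma_t$ act on $E_{(a,n)}$ as multiplication by $e^{int}$, and put $\beta=\log d$.

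Consider the algebra $\cO$ of \cite[Example 4.3]{I} for the shift on $\widehat H=\T^\Z$. It is generated by the unitaries $u_a\in C^*(H)$ and Cuntz isometries $s_1,\ldots,s_d$ with $s_ju_a=u_{\alpha(a)}s_j$. By that example, each ergodic shift-invariant probability measure $\mu$ gives a factorial $\beta$-KMS state for the gauge action. Its flow of weights is the suspension of the shift on $(\T^\Z,\mu)$, suitably oriented, with ceiling $\log d$. The maps $E_{(a,n)}\ni\xi\mapsto u_as_\xi$ form a Nica covariant representation, and they induce an equivariant surjection $\cT\to\cO$. So these states pull back to $\cT$.

For all of them, $B=\C$, $D=L^\infty(\R)$, and $P_{(a,n)}$ is translation by $n\log d$. The Poisson boundary is thus the circle $\R/(\log d)\Z$, independently of $\mu$. On the other hand, every ergodic measure preserving automorphism of a standard probability space is isomorphic to such a shift: embed the space in $\T$ and record orbits. Hence the suspensions of all these automorphisms occur as flows of weights, for one product system, one action, and one state on $A$. When $\mu$ is the Haar measure, the shift is mixing, and the flow is not an extension of the Poisson boundary by a compact abelian group.
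\end{example}

\end{document}
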